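\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\zem}{\mathfrak Z}
\newcommand{\Scr}{\mathfrak S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
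\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\title{Reflections of Non-Local Screenings\\ and the Screening Algebra of a Realizing Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-local screening operators of a lattice are known to satisfy the relations of a diagonal Nichols algebra if the Gram matrix is subpolar. Flandoli and Lentner studied the lattices that realize a finite-dimensional Nichols algebra compatibly with reflections, and made conjectures on their screening algebras outside the subpolar range. We show that, with a smooth cut-off at the base point of the contour, the screenings of any lattice generate a pre-Nichols algebra. For every realizing lattice we construct Lusztig isomorphisms and determine this algebra: it is the distinguished pre-Nichols algebra modulo the truncation relations of the roots of positive norm. We then remove the cut-off. For a positively rescaled simply-laced root lattice we still obtain the positive part of the small quantum group, if the order of $q^2$ is at least the Coxeter number minus one. This bound is sharp in type $A$, where a boundary term gives a counterexample to the conjecture without cut-off.
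\end{abstract}

\section{Introduction}

Fix a lattice $\Lambda$ with basis $\alpha_1,\dots,\alpha_r$ and a symmetric bilinear form with Gram matrix $M=(m_{ij})$. On the side of Hopf algebras, these data define the braiding $q_{ij}=e^{\pi\ii m_{ij}}$ and its Nichols algebra $\cB(q_{ij})$. On the side of vertex algebras, they define non-local screening operators $\zem_i$, the integrals of the vertex operators $Y(e^{\alpha_i},z)$ over a lift of the unit circle. For $\beta=\alpha_{i_1}+\dots+\alpha_{i_n}$ put $|\beta|=n$ and
\[
h(\beta)=n+\sum_{a<b}m_{i_ai_b}.
\]
This is the conformal weight of $e^\beta$ when all $e^{\alpha_i}$ have weight one. Lentner \cite{Len} proved that the $\zem_i$ satisfy the Nichols algebra relations of degree $\beta$ if $M$ is \emph{subpolar}, which means $\Re h(\beta')>1$ for all $\beta'\le\beta$ with $|\beta'|\ge2$. The recent account \cite[Section 7.4]{Len26} has the same hypothesis.

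Flandoli and Lentner \cite{FL} call $M$ a \emph{realization} of a finite-dimensional Nichols algebra if it is compatible with all reflections (Definition \ref{def:real}). They list the realizations in ranks two and three and give a procedure for higher rank. Many come in families that leave the subpolar range. There they study the truncation relations of simple root vectors and the Serre relations for $c_{ij}=0,-1$ by analytic continuation. The truncation of non-simple root vectors, the additional relations and faithfulness are left as conjectures or questions \cite[Sections 6.4 and 7.4]{FL}.

The goal of this article is to determine the algebra of screenings for every realization. The definition needs some care, because the contour has a base point and products can have poles when several variables collide with it. We therefore insert a smooth cut-off function that vanishes near the base point. Then all products converge for every $M$, and they generate an algebra $\Scr(M)$ that does not depend on the cut-off.

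\begin{teo}\label{thm:main}
Let $M$ be a realization of a finite-dimensional Nichols algebra of diagonal type. Let $R^+$ be the set of positive roots, $N_\alpha$ the order of $e^{\pi\ii(\alpha,\alpha)}$, and $\widetilde\cB(q_{ij})$ the distinguished pre-Nichols algebra, with root vectors $x_\alpha$. Then
\[
\Scr(M)=\widetilde\cB(q_{ij})\big/\big(x_\alpha^{N_\alpha}:\ \alpha\in R^+,\ (\alpha,\alpha)>0\big).
\]
The ordered monomials $\prod x_\alpha^{e_\alpha}$ with $e_\alpha<N_\alpha$ whenever $(\alpha,\alpha)>0$ form a basis. In particular, $\Scr(M)$ is the Nichols algebra if and only if every root has positive norm.
\end{teo}

As a second goal, we return to the operators without cut-off, defined as in \cite{FL} by analytic continuation. For arbitrary $M$, their relations in degree $\beta$ are those of $\Scr(M)$, unless $h(\beta')\in-\N_0$ for some $0\ne\beta'\le\beta$. In particular, the inequality $\Re h(\beta')>1$ in Lentner's theorem can be replaced by $h(\beta')\notin1-\N_0$, and then there are no further relations (Corollary \ref{cor:nonres}).

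The main example is the root lattice of a simple Lie algebra $\g$, rescaled by $m\in\Q\setminus\Z$, with $q=e^{\pi\ii m}$. If $\g$ is simply-laced with Coxeter number $\mathsf h$, our results read as follows.
\begin{itemize}\itemsep=0pt
\item With cut-off, the screenings generate the positive part $u_q(\g)^+$ of the small quantum group for all $m>0$, and that of the Kac--De Concini--Procesi quantum group for all $m<0$. These are the algebras conjectured in \cite{FL}. The case $q^2=-1$ is included.
\item Without cut-off, if $m>0$ and $\operatorname{ord}(q^2)\ge\mathsf h-1$, all products continue analytically and generate $u_q(\g)^+$.
\item Without cut-off, for $\g=A_n$ with $n\ge3$ and $m=n/(n-1)$, the truncation relation of the highest root fails. Here $\operatorname{ord}(q^2)=\mathsf h-2$. So the conjecture of \cite{FL} for $m>1$ is false if read literally, and the previous bound is sharp.
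\end{itemize}
We do not describe the operators without cut-off in the remaining resonant degrees.

The main step is a reflection theory for screening operators, whose need is pointed out in \cite{FL}. We derive it from a duality between Selberg-type integrals of different dimensions. Several ingredients have a history. The relation between contours and quantum groups goes back to \cite{BMP}, and its formulation in terms of Nichols algebras to \cite{ST}. The conditions defining a realization originate with Semikhatov \cite{Sem}, who showed that they make the central charge invariant. We use Felder's contours \cite{Fel} and the reflection isomorphism of Fock modules from Liouville theory \cite{ZZ}. Relatives of our duality are the integral identity that Litvinov and Spodyneiko use for fermionic reflections \cite{LS}, Forrester's generalization of the Dixon--Anderson integral \cite{For}, and the identities of Tarasov and Varchenko \cite{TV}. The singularities of Selberg-like integrals over simplices are analyzed by Sussman \cite{Sus}. On the algebraic side we rely on Heckenberger \cite{He06,He10} and Angiono \cite{Ang}. Quotients like those in Theorem \ref{thm:main} are classified abstractly in \cite{AC}.

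The paper is organized as follows. Section \ref{sec:nichols} collects the algebraic preliminaries. In Section \ref{sec:cutoff} we construct $\Scr(M)$ and settle the truncation and Serre relations of simple root vectors. In Section \ref{sec:refl} we prove the reflection theorem, and in Section \ref{sec:main} we deduce Theorem \ref{thm:main}. In Section \ref{sec:cont} we remove the cut-off.

\section{Preliminaries on Nichols algebras}\label{sec:nichols}

\subsection{Pre-Nichols algebras}

The matrix $M$ is complex and symmetric. The free algebra $\cT=\C\langle x_1,\dots,x_r\rangle$ is graded by $\deg x_i=\alpha_i$. It is a braided Hopf algebra with primitive generators and braiding $(q_{ij})$. We identify words $w=i_1\cdots i_n$ with monomials. A \emph{pre-Nichols algebra} is a quotient of $\cT$ by a $\Lambda$-graded Hopf ideal contained in the degrees $|\beta|\ge2$. It maps onto $\cB(q_{ij})$, and the elements of minimal degree in the kernel are primitive. See \cite{HS} for background.

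We write $x\mapsto\bar x$ for the reversal of words. In each degree this is a multiple of the antipode, so it preserves graded Hopf ideals.

\subsection{Reflections}

Fix $k$ with $q_{kk}\ne1$. Put $\gamma=m_{kk}/2$, $a_j=m_{kj}$ for $j\ne k$, and
\begin{equation}\label{eq:sigma}
\sigma_s(a)=\sum_{l=0}^s\sin\pi(a+2l\gamma)=\frac{\sin\pi(a+s\gamma)\,\sin\pi(s+1)\gamma}{\sin\pi\gamma}.
\end{equation}
The Cartan matrix entry is $c_{kj}=-n_j$, where $n_j$ is the least $s\ge0$ with $\sigma_s(a_j)=0$. We call $M$ \emph{reflectable at $k$} if $q_{kk}\neq1$ and, for each $j\ne k$, the number $n_j$ exists and
\[
\text{(A)}\quad a_j=-n_j\gamma\qquad\text{or}\qquad\text{(B)}\quad (n_j+1)\gamma=1 .
\]
Assume this. The reflected basis of $\Lambda$ is $\alpha_k'=-\alpha_k$, $\alpha_j'=\alpha_j+n_j\alpha_k$. Objects attached to it carry a prime. Thus $M'$ is its Gram matrix and $a'_j=-a_j-2n_j\gamma$. For $0\le s<n_j$ and $s'=n_j-s$, each of (A) and (B) gives an equality of unordered pairs
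\begin{equation}\label{eq:pairs}
\{a_j'+1+(s'-1)\gamma,\ s'\gamma\}=\{-a_j-s\gamma,\ 1-(s+1)\gamma\}.
\end{equation}
None of these numbers is an integer, by minimality of $n_j$. Hence $M'$ is reflectable at $k$, with the same $n_j$.

With $\omega_s=e^{\pi\ii(a_j+2s\gamma)/2}$ define
\[
y_{j,0}=x_j,\qquad y_{j,s+1}=\omega_s^{-1}x_ky_{j,s}-\omega_sy_{j,s}x_k .
\]
So $y_{j,s}$ is a nonzero multiple of $(\ad x_k)^sx_j$, and $y_{j,n_j+1}=0$ is the Serre relation. The $y_{j,s}$ with $s\le n_j$ freely generate a subalgebra $\cK\subset\cT$. We define an algebra isomorphism
\[
\Theta_k\colon\cK\to\bar\cK',\qquad y_{j,s}\mapsto\vartheta_{j,s}\,\bar y'_{j,n_j-s},\qquad \vartheta_{j,s}=\prod_{l=1}^s\sigma_{n_j-l}(a_j').
\]
It preserves degrees in $\Lambda$. A \emph{rescaling} of $\Theta_k$ multiplies $\vartheta_{j,s}$ by $c_jc^s$, with nonzero constants $c_j$ and $c$. This changes $\Theta_k$ by a scalar in each degree.

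\begin{lem}\label{lem:radford}
Let $\cT/J$ be a pre-Nichols algebra in which all $y_{j,n_j+1}$ vanish. Then, as graded spaces,
\[
\cT/J\cong\cK/(J\cap\cK)\otimes\C[x_k]/(J\cap\C[x_k]).
\]
For two such ideals, $(J_1+J_2)\cap\cK=J_1\cap\cK+J_2\cap\cK$. The same statements hold for $\bar\cK$.
\end{lem}

\begin{proof}
The coinvariants of the Hopf projection $\pi\colon\cT\to\C[x_k]$ are freely generated by all $y_{j,s}$, $s\ge0$. So the first claim is Radford's decomposition of $\cT/J$. The projection $x\mapsto x_{(1)}S\pi(x_{(2)})$ onto the coinvariants preserves graded Hopf ideals. Composing it with $y_{j,s}\mapsto0$ for $s>n_j$ gives a projection onto $\cK$ that preserves $J_1$ and $J_2$. This proves the second claim. For $\bar\cK$, reverse all words.
\end{proof}

\subsection{Realizations and the distinguished pre-Nichols algebra}

\begin{defin}[{\cite[Definition 5.1]{FL}}]\label{def:real}
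Suppose $\dim\cB(q_{ij})<\infty$. A \emph{chamber} is a basis of $\Lambda$ obtained from $\alpha_1,\dots,\alpha_r$ by iterated reflections. The matrix $M$ is a \emph{realization} if the Gram matrix of every chamber is reflectable at every $k$.
\end{defin}

The roots are the members of the chambers, and there are finitely many. A reflection at $k$ changes the set of positive roots only by replacing $\alpha_k$ with $-\alpha_k$. Some chamber has $-R^+$ as its set of positive roots \cite{He06,HS}. Every root has $2\le N_\alpha<\infty$, so $(\alpha,\alpha)$ is a nonzero rational number.

The vertex $k$ is a \emph{Cartan vertex} if $q_{kj}q_{jk}=q_{kk}^{c_{kj}}$ for all $j$. If $m_{kk}<0$, then (B) is impossible, so $k$ is a Cartan vertex.

We use the following facts on the distinguished pre-Nichols algebra $\widetilde\cB=\cT/\widetilde J$ from \cite[Sections 2.4, 2.5 and 3.1]{Ang}, which builds on \cite{He10}.
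\begin{enumerate}\itemsep=0pt
\item[(D1)] The Serre relations hold in $\widetilde\cB$. The generator $x_k$ is not nilpotent if $k$ is a Cartan vertex. Otherwise it has nilpotency order $N_{\alpha_k}$.
\item[(D2)] $\widetilde\cB$ is the positive part in the triangular decomposition of a quantum double. The double has further generators $F_i,K_i^{\pm1},L_i^{\pm1}$, with $K_ix_j=q_{ij}x_jK_i$, $L_ix_j=q_{ji}^{-1}x_jL_i$ and $[x_i,F_j]=\delta_{ij}(K_i-L_i)$. There is an isomorphism $T_k^-$ onto the double of the reflected chamber, with inverse $T_k$. It sends $x_k$ to $K_k^{-1}F_k$, and $x_j$ to a nonzero multiple of $\bar y'_{j,n_j}$.
\item[(D3)] For a reduced expression of the longest element, the root vectors $T_{i_1}\cdots T_{i_{l-1}}(x_{i_l})$ lie in $\widetilde\cB$. Their ordered monomials span $\widetilde\cB$.
\end{enumerate}

\begin{lem}\label{lem:lusztig}
On the image of $\cK$, the map $T_k^-$ is a rescaling of $\Theta_k$. In particular, $\Theta_k(\widetilde J\cap\cK)=\widetilde J'\cap\bar\cK'$.
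\end{lem}

\begin{proof}
Induction on $s$, using the sum in \eqref{eq:sigma}, gives $[\bar y_{j,s+1},F_k]=-2\ii\,\sigma_s(a_j)\,\omega_s^{-1}K_k\bar y_{j,s}$. Suppose $T_k^-(y_{j,s})=e_s\bar y'_{j,s'}$ with $s'=n_j-s>0$. Since $\omega'_{s'}=\omega_s^{-1}$, we get
\[
T_k^-(y_{j,s+1})=e_s\,\omega_s^{-1}K_k^{-1}[F_k,\bar y'_{j,s'}]=2\ii e^{\pi\ii\gamma}\sigma_{s'-1}(a_j')\,e_s\,\bar y'_{j,s'-1}.\qedhere
\]
\end{proof}

\section{Screening operators with a cut-off}\label{sec:cutoff}

\subsection{Kernels}

For a word $w=i_1\cdots i_n$ write $m_{ab}=m_{i_ai_b}$. Expand $G_w=\prod_{a<b}(1-z_b/z_a)^{m_{ab}}$ by the binomial series. The coefficient of $z^\nu$ is a finite sum, because the summation indices satisfy $\sum(b-a)k_{ab}=\sum a\nu_a$. It grows polynomially in $\nu$, locally uniformly in $M$. Hence $G_w$ is a distribution on the torus $z_a=e^{\ii\theta_a}$. It is entire in $M$, and its order is locally bounded in $M$.

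If all $\Re m_{ij}>0$, then $G_w$ is a continuous function. On the open cube $(0,2\pi)^n$, the function $G_w\prod_{a<b}z_a^{m_{ab}}$ is then the product of $W_w(\theta)$ with a smooth nowhere vanishing function, where
\begin{equation}\label{eq:W}
W_w(t)=\prod_{a<b}|t_b-t_a|^{m_{ab}}\,e^{-\frac{\pi\ii}2m_{ab}\sgn(t_b-t_a)}.
\end{equation}
The smooth factor is entire in $M$, and it does not change if letters and variables are permuted together. By translation and dilation, $W_w$ therefore extends to an entire family of distributions on $\R^n$. Each $W_w$ is translation invariant and homogeneous of degree $h(\deg w)-n$.

We will often use the following principle. \emph{An identity between these distributions, with coefficients holomorphic in $M$, holds for all $M$ if it holds for $\Re m_{ij}>0$.} The set of $M$ for which \eqref{eq:W} is locally integrable is convex, and in its interior the distribution is given by this function.

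For $\beta=\sum d_i\alpha_i$ take $d_i$ variables of \emph{colour} $i$. \emph{Symmetric} always means invariant under permutations of variables of equal colour. For $w$ of degree $\beta$, let $\bW_w$ be the sum of $W_w$ over all colour-preserving assignments of the variables to the letters. Extend this linearly to $\bW_x$ for $x\in\cT_\beta$.

\begin{defin}
Let $J(M)_\beta=\{x\in\cT_\beta:\bW_x=0\}$ and $J(M)=\bigoplus_\beta J(M)_\beta$. The \emph{algebra of screenings} is $\Scr(M)=\cT/J(M)$.
\end{defin}

\subsection{The algebra of screenings}

Realize the $\alpha_i$ as linearly independent vectors in a space with nondegenerate form. Let $\mathcal H_\lambda$ be the Fock modules of its Heisenberg algebra. For $0\ne\phi\in C_c^\infty(0,2\pi)$ put
\[
\zem_i^\phi=\frac1{2\pi}\int_0^{2\pi}\phi(\theta)\,Y(e^{\alpha_i},e^{\ii\theta})\,e^{\ii\theta}d\theta .
\]
For $\phi=1$ this formula would give the operator $\zem_i$ of \cite{Len,FL}. For $v\in\mathcal H_\lambda$ and $v^*$ in the graded dual of $\mathcal H_{\lambda+\beta}$, normal ordering gives
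\begin{equation}\label{eq:coeff}
\langle v^*,\zem^\phi_wv\rangle=\frac1{(2\pi)^n}\int P_{v^*,v}(z)\prod_a\phi(\theta_a)z_a^{(\alpha_{i_a},\lambda)+1}\prod_{a<b}z_a^{m_{ab}}\;G_w\,d\theta .
\end{equation}
The $P_{v^*,v}$ are symmetric Laurent polynomials that depend on $w$ only through $\beta$. They span all symmetric Laurent polynomials, because the Heisenberg modes produce the positive and negative power sums in each colour independently.

\begin{teo}\label{thm:pre}
Let $M$ be arbitrary.
\begin{enumerate}\itemsep=0pt
\item[(1)] All products of the $\zem_i^\phi$ converge. For each $\phi$ and $\lambda$, the operator $\zem_x^\phi$ vanishes on $\mathcal H_\lambda$ if and only if $x\in J(M)$.
\item[(2)] $\Scr(M)$ is a pre-Nichols algebra.
\item[(3)] If $\Scr(M)$ has a nonzero primitive element of degree $\beta$ with $|\beta|\ge2$, then $h(\beta)\in1-\N_0$.
\end{enumerate}
\end{teo}

\begin{proof}
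The integral \eqref{eq:coeff} is the value of $G_w$ on a smooth function, so its Fourier expansion converges absolutely. Grouping the terms by their total degree in the last variables gives the sum over intermediate states. Hence $\zem^\phi_{ww'}=\zem^\phi_w\zem^\phi_{w'}$.

Symmetric Laurent polynomials are dense in the smooth symmetric functions on the torus. So $\zem_x^\phi$ vanishes on $\mathcal H_\lambda$ if and only if $\prod_a\phi(\theta_a)\,\bW_x(\theta)=0$. By translation invariance and homogeneity, this means $\bW_x=0$. This proves (1) and shows that $J(M)$ is an ideal.

Split the variables into two nonempty groups $A'$ and $A''$, of degrees $\beta'$ and $\beta''$. On the open set where all of $A'$ lies to the left of all of $A''$, we have
\begin{equation}\label{eq:coprod}
\bW_x=e^{-\frac{\pi\ii}2(\beta',\beta'')}\prod_{a\in A',\,b\in A''}(t_b-t_a)^{m_{ab}}\cdot(\bW\otimes\bW)(\Delta_{\beta',\beta''}x).
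\end{equation}
Indeed, a pair $a\in A'$, $b\in A''$ contributes an extra factor $e^{\pi\ii m_{ab}}$ to \eqref{eq:W} exactly when the letter $b$ precedes the letter $a$. These are the factors in the braided coproduct.

If $\bW_x=0$, the last factor in \eqref{eq:coprod} vanishes on this open set. It then vanishes everywhere, since each group can be translated separately. So $J(M)$ is a coideal, and (2) follows.

If $x$ is primitive in $\Scr(M)$, then \eqref{eq:coprod} shows that $\bW_x$ is supported on the diagonal $t_1=\dots=t_n$. It is therefore a combination of derivatives of the delta function in the $n-1$ differences of the variables. If it is nonzero, its degree $h(\beta)-n$ lies in $-(n-1)-\N_0$.
\end{proof}

\subsection{Truncation relations and Serre relations}

We need Selberg's formula \cite{Sel} in the form
\begin{equation}\label{eq:selberg}
\int\limits_{0<u_1<\dots<u_s<1}\prod_lu_l^\lambda(1-u_l)^a\prod_{l<l'}(u_{l'}-u_l)^{2\gamma}du=\kappa_s(a)\prod_{l=1}^s\frac{\Gamma(\lambda+1+(l-1)\gamma)}{\Gamma(\lambda+a+2+(s+l-2)\gamma)},
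\end{equation}
where $\kappa_s(a)=\prod_{l=1}^s\Gamma(a+1+(l-1)\gamma)\,\Gamma(l\gamma)/\Gamma(\gamma)$.

\begin{cor}\label{cor:simple}
\begin{enumerate}\itemsep=0pt
\item[(1)] Let $q_{kk}$ have finite order $N\ge2$. If $m_{kk}>0$, then $x_k$ has nilpotency order $N$ in $\Scr(M)$. If $m_{kk}<0$, it is not nilpotent.
\item[(2)] If $M$ is reflectable at $k$, then all Serre relations $y_{j,n_j+1}=0$ hold in $\Scr(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The element $x_k^N$ is primitive, and $h(N\alpha_k)=N+N(N-1)\gamma>1$ for $\gamma>0$. So it vanishes by Theorem \ref{thm:pre}(3). Lower powers are nonzero already in the Nichols algebra.

For $\Re\gamma>0$ we have $\bW_{x_k^s}=\prod_{l=1}^s\frac{\sin\pi l\gamma}{\sin\pi\gamma}\prod_{a<b}|t_b-t_a|^{2\gamma}$. Pair this with $\prod(t_l)_+^\lambda(1-t_l)_+^a$, for large $\lambda$ and $a$. By \eqref{eq:selberg}, the result is $\prod_{l=1}^s\Gamma(1-\gamma)/\Gamma(1-l\gamma)$ times a finite nonzero factor. This formula continues to $\gamma<0$, where it is nonzero for every $s$.

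(2) Write $n=n_j$. In case (A), the element $y_{j,n+1}$ is primitive in $\cT$, and $h(\alpha_j+(n+1)\alpha_k)=n+2>1$. In case (B), we have $x_k^{n+1}=0$ by (1), and $y_{j,n+1}$ is a combination of $x_k^{n+1}x_j$ and $x_jx_k^{n+1}$.
\end{proof}

\section{Reflection of screening operators}\label{sec:refl}

In this section we prove the following result. It does not require the Nichols algebra to be finite-dimensional.

\begin{teo}\label{thm:refl}
If $M$ is reflectable at $k$, then $\Theta_k(J(M)\cap\cK)=J(M')\cap\bar\cK'$.
\end{teo}

\subsection{Integrating out one colour}

Let $t$ be the variable of colour $j$, and let $u_1,\dots,u_s$ be those of colour $k$. For $\Re m_{ij}>0$ we claim
\begin{equation}\label{eq:tail}
\bW_{y_{j,s}}=\varrho_s(a_j)\,\mathbf 1_{\{u_1,\dots,u_s<t\}}\prod_l(t-u_l)^{a_j}\prod_{l<l'}|u_l-u_{l'}|^{2\gamma},\qquad\varrho_s(a)=\prod_{l=0}^{s-1}\big({-2\ii}\sigma_l(a)\big).
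\end{equation}
In the step from $s$ to $s+1$, the two terms of $y_{j,s+1}$ cancel if the new variable lies to the right of $t$. If it lies to the left of $t$, with $l$ old variables in between, they contribute $e^{-\pi\ii(a_j+2l\gamma)}-e^{\pi\ii(a_j+2l\gamma)}$. Summing over $l$ gives $-2\ii\sigma_s(a_j)$, which proves the claim.

Let $x\in\cK$ have degree $\beta$, with $d$ letters $x_k$. Write $u$ for the variables of colour $k$ and $t$ for the others. By \eqref{eq:tail} and continuation, $\bW_x$ is supported where all $u_l\le\max_bt_b$. So, for a symmetric polynomial $f$ and large $\Re\lambda$, the integral
\[
\langle f\rangle=\int\bW_x(t,u)\,f(u)\prod_l(u_l)_+^\lambda\,du
\]
is a distribution in $t$. It is holomorphic in $M$ and $\lambda$.

\begin{lem}\label{lem:test}
We have $x\in J(M)$ if and only if, for all large $\lambda$, the distribution $\langle1\rangle$ vanishes on the set where all $t_b>0$.
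\end{lem}

\begin{proof}
Only the ``if'' part needs proof. Let $z_a$ run through all variables. For $e\ge1$ we have
\[
\sum_az_a^{e+1}\partial_a\bW_x=\sum_{a<b}m_{ab}\frac{z_a^{e+1}-z_b^{e+1}}{z_a-z_b}\,\bW_x .
\]
Multiply by $f(u)\prod(u_l)_+^\lambda$, with $f$ homogeneous, and integrate by parts in $u$. Put $p_e=\sum u_l^e$. We find that $\langle\lambda p_ef+D_ef\rangle$ is a sum of differential operators in $t$ applied to terms $\langle f_1\rangle$ with $\deg f_1<e+\deg f$. Here $D_ef$ is a symmetric polynomial of degree $e+\deg f$ that does not depend on $\lambda$.

In each positive degree, the symmetric polynomials have a basis consisting of products $p_ef$. The corresponding polynomials $\lambda p_ef+D_ef$ again form a basis, except for finitely many $\lambda$. Choose a large $\lambda$ outside this countable exceptional set. By induction on the degree, $\langle f\rangle=0$ for all $f$.

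Now pair $\bW_x\prod(u_l)_+^\lambda$ with a test function in $t>0$. The result is a compactly supported symmetric distribution in $u$ whose moments all vanish, so it is zero. Thus $\bW_x$ vanishes on the positive orthant, and hence everywhere.
\end{proof}

Substitute $t=e^\xi$ and $u=e^\eta$. Let $\mathcal W_x(\xi,\eta)$ be defined like $\bW_x$, with each difference $\zeta'-\zeta$ of variables replaced by $2\sinh\frac{\zeta'-\zeta}2$. It differs from $\bW_x(t,u)$ by a symmetric product of powers of the variables. Hence
\[
\bB_x(\xi;p)=\frac1{d!}\int\mathcal W_x(\xi,\eta)\,e^{p(\eta_1+\dots+\eta_d)}d\eta
\]
is $\langle1\rangle$ times a nowhere vanishing function, where
\begin{equation}\label{eq:lambda}
\lambda=p-1+\gamma-\tfrac12(\alpha_k,\beta).
\end{equation}
For $x'\in\bar\cK'$, define $\bB'_{x'}(\xi;p)$ in the same way, using $M'$ and the weight $e^{-p\sum\eta_l}$. Reversing words amounts to $(\xi,\eta)\mapsto(-\xi,-\eta)$. So Lemma \ref{lem:test} gives
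\begin{equation}\label{eq:crit}
x\in J(M)\iff\bB_x=0\ \text{ for large }p,\qquad x'\in J(M')\iff\bB'_{x'}=0\ \text{ for large }p .
\end{equation}

\subsection{A duality of Selberg-type integrals}

Fix the integers $n_j$. For each $j$, fix one of the conditions (A), (B) that holds for the given $M$. These linear equations define an affine space $\mathcal P$ of symmetric matrices. On all of $\mathcal P$ we have $\sigma_{n_j}(a_j)=\sigma_{n_j}(a'_j)=0$. The real points of $\mathcal P$ contain a nonempty open set on which
\begin{equation}\label{eq:conv}
\gamma>0,\qquad n_j\gamma<1,\qquad a_j>-1,\qquad a_j'>-1 .
\end{equation}
Indeed, if only (A) occurs, take $\gamma$ small. Otherwise $\gamma=1/N$, where $N$ is the order of $q_{kk}$, and all $n_j<N$. In that case take $-1<a_j<-1+2\gamma$ for the indices of type (B). We assume \eqref{eq:conv} in this subsection.

Fix colours $j_1,\dots,j_L\ne k$, and abbreviate $a_b=a_{j_b}$, $a'_b=a'_{j_b}$ and $n_b=n_{j_b}$. Call $\bs=(s_1,\dots,s_L)$ \emph{admissible} if $0\le s_b\le n_b$ and $\sum s_b=d$. Put
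\[
s_b'=n_b-s_b,\qquad\beta_b=\alpha_{j_b}+s_b\alpha_k=\alpha'_{j_b}+s_b'\alpha_k',\qquad\beta=\sum\beta_b .
\]

Let $-\pi<\Im\xi_1<\dots<\Im\xi_L<\pi$. The $b$-th \emph{cluster} consists of the point $\xi_b$ with charge $\alpha_{j_b}$, and of the points $\eta=\xi_b-\tau_l$, for $0<\tau_1<\dots<\tau_{s_b}$, with charge $\alpha_k$. Let $B_\bs(\xi)$ be the integral over all $\tau$ of the product of the following factors:
\begin{itemize}\itemsep=0pt
\item $e^{p\eta}$ for each integration point $\eta$;
\item $|2\sinh\frac{\zeta'-\zeta}2|^{c}$ for each pair of points $\zeta,\zeta'$ in the same cluster;
\item $(-2\ii\sinh\frac{\zeta'-\zeta}2)^{c}$ for each pair with $\zeta$ in an earlier cluster than $\zeta'$. The base has positive real part, and we take the principal branch.
\end{itemize}
Here $c$ is the inner product of the two charges. Define $B'_{\bs'}(\xi)$ in the same way, with the charges $\alpha'_{j_b}$ and $\alpha_k'$, with $s_b'$ points $\eta=\xi_b+\tau_l$, and with the weights $e^{-p\eta}$. For large $p$, both integrals converge and are holomorphic in $\xi$.

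Let $g$ satisfy $g(z+\gamma)/g(z)=\Gamma(z+\gamma)/\Gamma(z+1)$. If (B) occurs, we take $g(z)=1/\prod_{l=1}^{N-1}\Gamma(z+l\gamma)$. If only (A) occurs, we need only the quotients $g(z+e\gamma)/g(z)$ with $e\in\Z$, and the recursion determines these. Put
\[
C_\beta(p)=g\big(p+\tfrac12(\alpha_k,\beta)\big)\big/g\big(p-\tfrac12(\alpha_k,\beta)\big).
\]
In both cases this is a finite product of Gamma functions and their inverses. It is holomorphic and nonzero for large $\Re p$, locally uniformly on $\mathcal P$.

\begin{prop}\label{prop:dual}
For admissible $\bs$ and large $p$,
\[
B_\bs(\xi)=C_\beta(p)\prod_{b=1}^L\left(\frac{\kappa_{s_b}(a_b)}{\kappa_{s_b'}(a_b')}\,e^{pn_b\xi_b}\right)B'_{\bs'}(\xi).
\]
\end{prop}

For $\gamma=\frac12$, $L=2$ and $\bs=(1,0)$ in case (B), this is Euler's transformation of ${}_2F_1$.

\begin{proof}
We may take $p$ real, large and outside a countable set. Write $\widehat B_\bs=\prod_be^{pn_b\xi_b}B'_{\bs'}$. We first show that the $B_\bs$ and the $\widehat B_\bs$ span the same space of functions. Then we compare asymptotics.

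\emph{Step 1: Conformal blocks.} Consider the rank one Heisenberg algebra in the direction $\alpha_k$. Label its Fock modules $\mathcal F_\lambda$ and its vertex operators $V_a$ by the inner product with $\alpha_k$. Thus $V_a(z)V_{\tilde a}(\tilde z)$ has the factor $(z-\tilde z)^{a\tilde a/2\gamma}$. Choose the Virasoro action for which $V_a$ is primary of weight
\[
h_a=a(a+2-2\gamma)/4\gamma .
\]
Then $h_{2\gamma}=1$ and $h_{2\gamma-2-a}=h_a$. In case (A) we have $a_b'=a_b$, and in case (B) we have $a_b'=2\gamma-2-a_b$. So $h_{a_b'}=h_{a_b}$ in both cases.

Following \cite{Fel}, let $\Phi_{a,s}(t)$ be the product of $V_a(t)$ with $s$ operators $V_{2\gamma}(u)$. These are integrated over nested loops that start and end at $t$ and surround $0$ inside a thin annulus. This is a primary field of weight $h_a$. Indeed, the commutator of a Virasoro mode with $V_{2\gamma}$ is a total derivative. The boundary terms vanish for $a>0$, and the identity continues to $a>-1$.

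Let $\lambda$ be as in \eqref{eq:lambda}, and put $t_b=e^{\xi_b}$. For $|t_1|\gg\dots\gg|t_L|$, let $\Psi_\bs$ be the matrix coefficient of $\Phi_{a_1,s_1}(t_1)\cdots\Phi_{a_L,s_L}(t_L)$ between highest weight vectors, starting from $\mathcal F_\lambda$. Define $\Psi'_{\bs'}$ in the same way with $a_b'$ and $s_b'$, starting from $\mathcal F_{2\gamma-2-\lambda}$. We have
\[
a_b'+2\gamma s_b'=-(a_b+2\gamma s_b).
\]
So the intermediate modules of the two products correspond under $\nu\mapsto2\gamma-2-\nu$, and they have equal highest weights.

For generic $p$, all these Fock modules are irreducible Verma modules, by the Kac determinant formula \cite{KR}. A primary field of given weight between two such modules is determined by its coefficient between the highest weight vectors. Hence $\Psi_\bs$ and $\Psi'_{\bs'}$ are multiples of one and the same series. This series is a monomial in the $t_b$ times a power series in the $t_{b+1}/t_b$ with constant term $1$. Different $\bs$ give different monomials, because $h_\nu$ is injective for large $\nu$.

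\emph{Step 2: From loops to rays.} Put
\[
\Omega(\xi)=\prod_{b<c}\Big({-2\ii}\sinh\frac{\xi_c-\xi_b}2\Big)^{a_ba_c/2\gamma-m_{j_bj_c}}\prod_be^{(pa_b/2\gamma-h_{a_b})\xi_b}.
\]
Up to a constant phase, $\Omega B_\be$ is the integral of the integrand of $\Psi_\bs$ over the cell with $e_c$ ordered variables on each ray $[0,t_c]$. Likewise, $\Omega\widehat B_\be$ is the integral of the integrand of $\Psi'_{\bs'}$ over the cell with $e_c'$ ordered variables on each ray $[t_c,\infty)$. For the second statement we use $h_{a_b'}=h_{a_b}$ and $-a_b'/2\gamma=a_b/2\gamma+n_b$. We also use that $\alpha_j$ and $\alpha_j'$ have the same component orthogonal to $\alpha_k$.

Shrink the loops of $\Psi_\bs$ one at a time, starting with the innermost. A loop based at $t_b$ is shrunk onto the union of the rays $[0,t_c]$ with $c\ge b$. By \eqref{eq:conv}, dominated convergence justifies these limits. The loop runs twice along its own ray, and it makes a hairpin around the tip of each ray $c>b$.

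Suppose that the ray $c$ already carries $e$ variables. On the two sides of the hairpin, the new variable has the phases $e^{\pm\pi\ii(a_c+2l\gamma)}$, up to a common factor. Here $l$ is the number of old variables between it and the tip. The two sides have opposite orientations. So the hairpin produces the cell with $e+1$ variables on this ray, with a coefficient proportional to $\sigma_e(a_c)$. This coefficient vanishes for $e=n_c$. The loops based at $t_b$ put at most $s_b\le n_b$ variables on the ray $b$, which was empty before. By induction only admissible cells occur, and so
\[
\Psi_\bs\in\operatorname{span}\{\Omega B_\be:\be\text{ admissible}\}.
\]

Now apply this computation to a single field $\Phi_{a,s}(t)$ on $\mathcal F_\nu$, with $\nu$ large and generic. Each loop is a hairpin around the tip $0$. So the coefficient between highest weight vectors is a nonzero multiple of $\prod_{l<s}\sigma_l(\nu)$ times the positive integral \eqref{eq:selberg}. It is nonzero, since $s\gamma<1$. Therefore the $\Psi_\bs$ are nonzero, and by Step 1 they are linearly independent. Counting dimensions, they span the same space as the $\Omega B_\be$.

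The parameter $2\gamma-2-\lambda$ is large and negative. So the same argument applies to $\Psi'_{\bs'}$, with the loops pushed out to $\infty$, starting with the outermost. It shows that the $\Psi'_{\bs'}$ span the same space as the $\Omega\widehat B_\be$. By Step 1 and analytic continuation in $\xi$, we obtain
\begin{equation}\label{eq:span}
\widehat B_\bs=\sum_{\be\text{ admissible}}c_\be B_\be
\end{equation}
on the whole domain of $\xi$, with constants $c_\be$.

\emph{Step 3: Asymptotics.} Choose $\bv\in\Z^L$ with distinct entries, such that the integers $\bv\cdot\be$ are distinct for admissible $\be$. Let $\xi=\xi^0+R\bv$ with $R\to+\infty$. Put
\[
A_c=(\alpha_k,\beta_c),\qquad p_b=p+\tfrac12\sum_{c\ne b}\sgn(v_b-v_c)A_c .
\]
In the factors between different clusters, replace each $\sinh$ by its leading exponential. The imaginary parts of the clusters are distinct, so dominated convergence applies for large $p$. It gives
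\begin{equation}\label{eq:asym}
B_\bs\sim E_\bs(\xi)\prod_bI_{s_b}(a_b,p_b),\qquad\widehat B_\bs\sim E_\bs(\xi)\prod_bI_{s_b'}(a_b',p_b).
\end{equation}
The factor $E_\bs$ is the same in both formulas. It is $\prod_be^{ps_b\xi_b}$ times the leading term of $\prod_{b<c}(-2\ii\sinh\frac{\xi_c-\xi_b}2)^{(\beta_b,\beta_c)}$. The remaining factors are
\[
I_s(a,p)=\int\limits_{0<\tau_1<\dots<\tau_s}\prod_le^{-p\tau_l}\big(2\sinh\tfrac{\tau_l}2\big)^a\prod_{l<l'}\big(2\sinh\tfrac{\tau_{l'}-\tau_l}2\big)^{2\gamma}d\tau>0 .
\]

The exponential growth rate of $E_\be$ in $R$ is $p\,\bv\cdot\be$ plus a term independent of $p$. So for large $p$, the maximum of $\bv\cdot\be$ over the nonzero terms of \eqref{eq:span} equals $\bv\cdot\bs$. Replacing $\bv$ by $-\bv$ shows the same for the minimum. Hence only $\be=\bs$ occurs in \eqref{eq:span}, and the constant can be read off from \eqref{eq:asym}.

\emph{Step 4: The constant.} Drop the index $b$, and put $p^\pm=p\pm\frac12(a+2s\gamma)$. Substituting $u=e^{-\tau}$ in \eqref{eq:selberg} gives
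\[
I_s(a,p)=\kappa_s(a)\prod_{l=1}^s\frac{\Gamma(p^-+l\gamma)}{\Gamma(p^++1-l\gamma)},\qquad I_{s'}(a',p)=\kappa_{s'}(a')\prod_{l=1}^{s'}\frac{\Gamma(p^++l\gamma)}{\Gamma(p^-+1-l\gamma)} .
\]
We claim that
\[
\frac{I_s(a,p)}{I_{s'}(a',p)}=\frac{\kappa_s(a)}{\kappa_{s'}(a')}\cdot\frac{g(p^+)}{g(p^-)} .
\]
In case (B) we have $1-l\gamma=(N-l)\gamma$ and $s+s'=N-1$. So the Gamma factors with $p^-$ combine to $1/g(p^-)$, and those with $p^+$ combine to $g(p^+)$.

In case (A) we have $p^+=p^-+(s-s')\gamma$. For $s\ge s'$, what remains after cancellation is
\[
\prod_{l=1}^{s-s'}\frac{\Gamma(p^-+l\gamma)}{\Gamma(p^-+1+(l-1)\gamma)}=\frac{g(p^+)}{g(p^-)}.
\]
The case $s<s'$ follows by exchanging primed and unprimed data.

Finally, order the clusters by increasing $v_b$. Then $p_b^+$ equals $p^-$ of the next cluster. So the product of the quotients $g(p_b^+)/g(p_b^-)$ telescopes to $C_\beta(p)$.
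\end{proof}

\subsection{Proof of Theorem \ref{thm:refl}}

First take $M\in\mathcal P$ generic with \eqref{eq:conv}, and with all $m_{jj'}$ for $j,j'\ne k$ large. The latter entries are free parameters on $\mathcal P$. Then all kernels involved are locally integrable, for $M$ and for $M'$.

Let $y=y_{j_1,s_1}\cdots y_{j_L,s_L}$. By \eqref{eq:tail}, the distribution $\bB_y$ is $\prod_b\varrho_{s_b}(a_b)$ times the symmetrization of the limit of $B_\bs$ as $\Im\xi\to0$. The same holds on the primed side. So Proposition \ref{prop:dual} gives
\begin{equation}\label{eq:final}
\bB_y=C_\beta(p)\prod_be^{pn_b\xi_b}\cdot\bB'_{\Theta y},
\end{equation}
where $\Theta$ is the algebra map with
\[
\Theta(y_{j,s})=e_{j,s}\,\bar y'_{j,s'},\qquad e_{j,s}=\frac{\varrho_s(a_j)\,\kappa_s(a_j)}{\varrho_{s'}(a_j')\,\kappa_{s'}(a_j')} .
\]
Both sides of \eqref{eq:final} are meromorphic on the connected set of pairs $(M,p)$ with $M\in\mathcal P$ and $\Re p$ large. At the given matrix $M$, the numbers in \eqref{eq:pairs} are not integers, so the $e_{j,s}$ are finite and nonzero. Hence \eqref{eq:final} holds for the given $M$.

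By \eqref{eq:pairs} and Euler's reflection formula,
\[
\frac{\kappa_{s+1}(a_j)\,\kappa_{s'}(a_j')}{\kappa_s(a_j)\,\kappa_{s'-1}(a_j')}=\frac{-\pi^2}{\Gamma(\gamma)^2\sin(\pi\gamma)\,\sigma_s(a_j)},\qquad\text{so}\qquad\frac{e_{j,s+1}}{e_{j,s}}=\frac{4\pi^2\,\sigma_{s'-1}(a_j')}{\Gamma(\gamma)^2\sin\pi\gamma}.
\]
Thus $\Theta$ is a rescaling of $\Theta_k$. The prefactor in \eqref{eq:final} is symmetric, nowhere zero, and depends only on the degree $\beta$. So \eqref{eq:final} extends linearly to $\cK_\beta$, and the theorem follows from \eqref{eq:crit}.\qed

\section{The algebra of screenings of a realization}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

For a root $\alpha$, put $N_\alpha^*=N_\alpha$ if $(\alpha,\alpha)>0$, and $N_\alpha^*=\infty$ otherwise. Put $\chi_\alpha=\sum_{0\le e<N_\alpha^*}t^{e\alpha}$. For each chamber $X$, let $J_X$ and $\widetilde J_X$ be the ideals defining its algebra of screenings and its distinguished pre-Nichols algebra.

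Let $(I_X)$ be either of the two families $(J_X)$ and $(J_X+\widetilde J_X)$. Both consist of Hopf ideals with the following properties, for every $X$ and $k$.
\begin{itemize}\itemsep=0pt
\item The Serre relations hold modulo $I_X$, by Corollary \ref{cor:simple}(2).
\item The generator $x_k$ has nilpotency order $N^*_{\alpha_k}$ modulo $I_X$. This follows from Corollary \ref{cor:simple}(1) and (D1), since a vertex of negative norm is a Cartan vertex.
\item If $X'$ is the reflection of $X$ at $k$, then $\Theta_k(I_X\cap\cK)=I_{X'}\cap\bar\cK'$. This follows from Theorem \ref{thm:refl} and Lemmas \ref{lem:radford} and \ref{lem:lusztig}.
\end{itemize}

Let $H_X$ be the Hilbert series of $\cT/I_X$, and put $Q_X=H_X/\prod_{\alpha\in R_X^+}\chi_\alpha$. This is a formal sum on $\Lambda$, supported in the positive cone of $X$. By Lemma \ref{lem:radford} and the three properties,
\[
H_X/\chi_{\alpha_k}=H_{X'}/\chi_{-\alpha_k}.
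\]
Moreover $R_X^+\setminus\{\alpha_k\}=R_{X'}^+\setminus\{-\alpha_k\}$, and these roots lie in both cones. Hence $Q_X=Q_{X'}$. So $Q_X$ does not depend on the chamber. It is therefore supported in two opposite cones, and $Q_X=1$.

It follows that $\cT/J(M)$ and $\cT/(J(M)+\widetilde J)$ both have the Hilbert series $\prod_{\alpha\in R^+}\chi_\alpha$. Therefore $\widetilde J\subset J(M)$, so $\Scr(M)$ is a quotient of $\widetilde\cB$. The same holds in every chamber.

Next, suppose that $z\in\widetilde\cB$ and $T_k^-(z)\in\widetilde\cB'$. Write $z=\sum_lz_lx_k^l$, with $z_l$ in the image of $\cK$. Since $T_k^-(x_k)=K_k^{-1}F_k$, the triangular decomposition forces $z=z_0$. By Lemma \ref{lem:lusztig} and Theorem \ref{thm:refl}, the element $z$ then vanishes in $\Scr(M)$ if and only if $T_k^-(z)$ vanishes in $\Scr(M')$.

Apply this repeatedly to the powers of the root vector $x_\alpha=T_{i_1}\cdots T_{i_{l-1}}(x_{i_l})$. The partial compositions are root vectors in their own chambers, so they lie in the positive parts by (D3). We find that $x_\alpha$ has the same nilpotency order in $\Scr(M)$ as a simple root vector of norm $(\alpha,\alpha)$ in another chamber. This order is $N_\alpha^*$.

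So the quotient in Theorem \ref{thm:main} maps onto $\Scr(M)$. By (D3), it is spanned by the ordered monomials with $e_\alpha<N_\alpha^*$. Their generating function is $\prod\chi_\alpha$, the Hilbert series of $\Scr(M)$. Hence the map is bijective and the monomials form a basis. The last assertion follows by comparison with the PBW basis of the Nichols algebra.\qed

\subsection{Examples}

To apply Theorem \ref{thm:main}, one only has to compute the norms of the roots. The table does this for some of the families in \cite[Sections 6--8]{FL}, with the parameters used there. In Cartan type, $\langle\,,\rangle$ is the invariant form of $\g$, and $\langle\alpha,\alpha\rangle=2d_\alpha$.

\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
type & realization & norms of the roots & $\Scr=\cB$ if and only if\\\hline
Cartan type & $m_{ij}=m\langle\alpha_i,\alpha_j\rangle$ & $2d_\alpha m$ & $m>0$\\
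$A(n',n'')$, $n',n''\ge1$ & $m'+m''=1$ & $1,\ 2m',\ 2m''$ & $0<m'<1$\\
$B(1,1)$ & $\left(\begin{smallmatrix}2m&-2m\\-2m&1\end{smallmatrix}\right)$ & $1,\ 2m,\ 1-2m$ & $0<m<\frac12$\\
$G(3)$ & $\left(\begin{smallmatrix}1&-m&0\\-m&2m&-3m\\0&-3m&6m\end{smallmatrix}\right)$ & $1,\ 2m,\ 6m,\ 1-2m$ & $0<m<\frac12$\\
rank 2, row 6 & $\left(\begin{smallmatrix}2/3&-m\\-m&2m\end{smallmatrix}\right)$ & $\frac23,\ 2m,\ \frac83-2m$ & $0<m<\frac43$
\end{tabular}
\end{center}

In Cartan type with $m<0$ we obtain $\widetilde\cB$ itself, the positive part of the Kac--De Concini--Procesi quantum group. For $A(n',n'')$ with $m'<0$, exactly the root vectors of the subsystem $A_{n'}$ fail to be nilpotent, as expected in \cite[Section 7.4]{FL}. The last three rows show that $\Scr(M)$ can be infinite-dimensional although all $m_{ii}$ are positive.

\section{Analytical continuation}\label{sec:cont}

\subsection{Removing the cut-off}

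For $\mu\in\C^r$, let $\zem_i^\mu$ be the screening operator with the weight $\phi_i(\theta)=(2\sin\frac\theta2)^{\mu_i}$ on $(0,2\pi)$. So $\zem_i^0=\zem_i$ is the operator without cut-off. Put $\mu(\sum d_i\alpha_i)=\sum d_i\mu_i$.

By the \emph{kernel} of $\zem_w^\mu$ we mean the integrand of \eqref{eq:coeff} without the factor $P_{v^*,v}$, regarded as a distribution on the torus. It is a bounded function for $\Re m_{ij}>0$ and $\Re\mu_i\ge0$. For arbitrary $M$ and large $\Re\mu_i$, it is the product of $G_w$ with a sufficiently differentiable function.

\begin{teo}\label{thm:cont}
\begin{enumerate}\itemsep=0pt
\item[(1)] The kernels of degree $\beta$ continue meromorphically to all $(M,\mu)$. Their poles lie on the hyperplanes
\[
H_{\beta',l}\colon\quad h(\beta')+\mu(\beta')=-l,\qquad 0\ne\beta'\le\beta,\quad l\in\N_0 .
\]
\item[(2)] Fix $M$. Let $\mu$ be a point at which the symmetrized kernels of degree $\beta$ are holomorphic in $\mu$. Then, for $x\in\cT_\beta$, the operator $\zem_x^\mu$ vanishes on $\mathcal H_\lambda$ if and only if $x\in J(M)$.
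\end{enumerate}
\end{teo}

\begin{proof}
(1) For words $w'$, $w''$ and parameters with positive real parts, put
\[
D(w',w'')=W_{w'}(t')\,W_{w''}(t'')\prod_{a,b}(t''_b-t'_a)^{m_{ab}}\prod_a(t_a')_-^{\mu_{i_a}}\prod_b(t''_b)_+^{\mu_{i_b}} .
\]
Near any point of the torus, sum over the ways in which the variables at the base point can lie on its two sides. This writes the kernel as a finite sum of terms, each a smooth function times a tensor product of one $D$ and some $W$'s. So it suffices to continue $D(w',w'')$.

We use induction on the number $n$ of variables. Let $\beta'=\deg w'+\deg w''$. Near a point of $\R^n\setminus\{0\}$, the distribution $D$ is a smooth function times a tensor product of $W$'s and one $D$ in fewer variables. So it continues on $\R^n\setminus\{0\}$. There it is homogeneous of degree $h(\beta')+\mu(\beta')-n$.

A homogeneous distribution on $\R^n\setminus\{0\}$ whose degree is not in $-n-\N_0$ has a unique homogeneous extension to $\R^n$ \cite[Theorem 3.2.3]{Hor}. The extension is given by pairing with $\tau_+^{h(\beta')+\mu(\beta')-1}$ in the radial direction. So it is meromorphic in the parameters, with new poles only on the $H_{\beta',l}$.

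(2) For large $\Re\mu_i$, the $\phi_i$ are limits of functions in $C_c^\infty(0,2\pi)$, in a $C^L$-norm with $L$ as large as we need. So $x\in J(M)$ implies $\zem^\mu_x=0$, and this identity continues in $\mu$.

Conversely, suppose $\zem_x^\mu$ vanishes on $\mathcal H_\lambda$. By density of Laurent polynomials, its symmetrized kernel vanishes. On the open cube, this kernel is $\bW_x$ times a nowhere vanishing function. So $\bW_x=0$.
\end{proof}

Setting $\mu=0$ and using Theorem \ref{thm:pre}(3), we obtain the following extension of Lentner's theorem.

\begin{cor}\label{cor:nonres}
Suppose $h(\beta')\notin-\N_0$ for all $0\ne\beta'\le\beta$. Then the products of the $\zem_i$ of degree $\beta$ continue analytically to $M$, and their relations are exactly $J(M)_\beta$. If moreover $h(\beta')\ne1$ for all $\beta'\le\beta$ with $|\beta'|\ge2$, then these are exactly the relations of the Nichols algebra in degree $\beta$.
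\end{cor}

\subsection{Cartan type}

Now let $m_{ij}=m\langle\alpha_i,\alpha_j\rangle$ and $q=e^{\pi\ii m}$. As in \cite{FL}, we continue in the single parameter $m$. Most of the hyperplanes above then carry no pole. We write $\hgt\alpha^\vee$ for the height of the coroot, so that $\langle\rho,\alpha\rangle=d_\alpha\hgt\alpha^\vee$.

\begin{teo}\label{thm:cartan}
The products of the $\zem_i$ of degree $\beta$ are holomorphic at $m$, and their relations are exactly $J(M)_\beta$, unless there are a positive root $\alpha$ of $\g$ and an integer $s\ge1$ with
\begin{equation}\label{eq:res}
s\alpha\le\beta\qquad\text{and}\qquad m\,d_\alpha(\hgt\alpha^\vee-s)\in|\alpha|+\N_0 .
\end{equation}
\end{teo}

\begin{proof}
We work in the space of parameters $(m,\mu)$. Let $\bD(x',x'')$ be the bilinear extension of the symmetrized distributions $D$. By the proof of Theorem \ref{thm:cont}, it suffices to find out which $H_{\beta',l}$ carry a pole of some $\bD$. A generic point of $H_{\beta',l}$ has $m\notin\Q$.

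For large $\Re\mu_i$, the distribution $\bD(x',x'')$ arises from $\bW_{x'}\otimes\bW_{x''}$ by multiplying with a sufficiently differentiable function and symmetrizing. So it vanishes if $x'$ or $x''$ lies in $J(M)$, and this continues to all $\mu$. By Corollary \ref{cor:simple}(2), $\bD$ therefore factors through $U\otimes U$, where $U=U_q(\g)^+$ is defined by the Serre relations. Near any $m\notin\Q$, each graded piece of $U$ has a basis consisting of fixed words.

Adjoin a letter $x_0$ with $m_{0i}=\mu_i$. Let $y$ be linear in $x_0$, and let $\sum y'\otimes x_0\otimes y''$ be the component of its twofold coproduct with only $x_0$ in the middle. As in \eqref{eq:coprod}, we have
\begin{equation}\label{eq:entire}
\bW_y\big|_{t_0=0}=\sum c\,\bD(y',y''),
\end{equation}
where the $c$ are exponentials that depend on the degrees of $y'$ and $y''$. The left side is entire in $(m,\mu)$. The restriction to $t_0=0$ makes sense by translation invariance.

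For $y=(\ad x)(x_0)$ we have $\sum y'\otimes y''=S_\mu(x)\otimes1$, for a graded linear map $S_\mu$. For $y=(\ad x)(x_0)\cdot x''$ we get $S_\mu(x)\otimes x''$, plus terms whose second factor has lower degree. So wherever $S_\mu$ is bijective on $U$, we can solve \eqref{eq:entire} for $\bD$, and $\bD$ is holomorphic there.

In the Nichols algebra of the enlarged braiding, the element $(\ad x)(x_0)$ is determined by $S_\mu(x)\in U$. These elements form a highest weight module of $U_q(\g)$ generated by $x_0$ \cite{Ros}. Its highest weight $\nu$ satisfies $q^{2\langle\nu,\alpha_i\rangle}=e^{-2\pi\ii\mu_i}$. If the Verma module of weight $\nu$ is simple, then $S_\mu$ is injective, and hence bijective.

By the Shapovalov determinant formula \cite{DK}, for $m\notin\Q$ the Verma module is simple unless $q^{2\langle\nu+\rho,\alpha\rangle-s\langle\alpha,\alpha\rangle}=1$ for some positive root $\alpha$ and some $s\ge1$. This condition reads
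\begin{equation}\label{eq:shap}
\mu(\alpha)+m\,d_\alpha(s-\hgt\alpha^\vee)\in\Z .
\end{equation}
So $H_{\beta',l}$ can carry a pole only if it is one of the hyperplanes \eqref{eq:shap}. Comparing the coefficients of $\mu$, we get $\beta'=s'\alpha$ with $s'\ge1$. Then $H_{\beta',l}$ is given by
\[
\mu(\alpha)+m\,d_\alpha(s'-\hgt\alpha^\vee)=-|\alpha|-l/s' .
\]
Hence $s'=s$, and $l/s$ is an integer. Such a hyperplane passes through $(m,0)$ only if \eqref{eq:res} holds. Otherwise the symmetrized kernels are holomorphic near $(m,0)$, and Theorem \ref{thm:cont}(2) applies.
\end{proof}

\begin{cor}\label{cor:cartan}
Suppose that $M=(m\langle\alpha_i,\alpha_j\rangle)$ is a realization whose Cartan matrix is that of $\g$. Let $m>0$, and suppose $N_\alpha\ge\hgt\alpha^\vee$ for all positive roots $\alpha$. For simply-laced $\g$ this means $\operatorname{ord}(q^2)\ge\mathsf h-1$. Then all products of the $\zem_i$ continue analytically to $m$, and the algebra they generate is isomorphic to $u_q(\g)^+=\cB(q_{ij})$.
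\end{cor}

\begin{proof}
For $m>0$, condition \eqref{eq:res} forces $\hgt\alpha^\vee-s$ to be a positive multiple of $N_\alpha$. This is impossible by assumption. Now apply Theorems \ref{thm:cartan} and \ref{thm:main}.
\end{proof}

For $m<0$, condition \eqref{eq:res} forces $s\ge N_\alpha+\hgt\alpha^\vee\ge3$. So the additional relation of degree $\alpha_i+2\alpha_j+\alpha_k$ at $q^2=-1$ also holds without cut-off, as conjectured in \cite[Section 6.4]{FL}.

\subsection{A counterexample}

Let $\g=A_n$ with $n\ge3$, and put $N=n-1$ and $m_0=n/N$. Then $m_0>1$, and $q^2$ has order $N=\mathsf h-2$ at $m_0$. Let $x_\alpha=[x_1,[x_2,\dots[x_{n-1},x_n]_q\dots]_q]_q$ be the root vector of the highest root. By Theorem \ref{thm:main}, the relation $x_\alpha^N=0$ holds in $\Scr(M)$ at $m_0$.

\begin{prop}\label{prop:counter}
Without cut-off, the matrix coefficients of $\zem_{x_\alpha}^N$ do not all tend to zero as $m\to m_0$.
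\end{prop}

\begin{proof}
By density of Laurent polynomials, it suffices to show that for some $\lambda$ the symmetrized kernel does not tend to zero on some open subset of the torus. This kernel is meromorphic in $m$. We compute it for small $m>0$, where it is an integrable function.

As in \eqref{eq:tail}, $\bW_{x_\alpha}$ is $\mathbf 1_{\{t_1<\dots<t_n\}}\prod_i(t_{i+1}-t_i)^{-m}$, times a constant that is nonzero at $m_0$. Consider a region where the $nN$ variables are in a fixed order. On it, $\bW_{x_\alpha^N}$ is a sum over the decompositions of this order into $N$ increasing chains $1,2,\dots,n$.

Take a small open set in which one variable of each colour is near the base point. Let the other variables be near distinct points of $(0,2\pi)$, in the order $(2\cdots n\,1)^{N-1}$. Each of the first $n$ variables lies either near $0$ or near $2\pi$. Let $S$ be the set of colours of those near $2\pi$. Apart from a smooth factor common to all $S$, the corresponding part of the kernel depends on $\lambda$ through $\prod_{i\in S}e^{2\pi\ii(\alpha_i,\lambda)}$. These functions of $\lambda$ are linearly independent. So it suffices to treat $S=\{2,\dots,n\}$.

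For this $S$, the last variable of colour $1$ must begin a chain. Hence the only order that contributes is $(1\,2\cdots n)^N$. Its only decomposition is the one into consecutive blocks. Summing over the $N!$ assignments of the blocks to the factors of $x_\alpha^N$ gives
\[
\prod_{l=1}^N\frac{\sin\pi lm}{\sin\pi m},
\]
which has a simple zero at $m_0$. Up to a smooth nowhere vanishing factor, our part of the kernel is this product times
\[
D_0=\mathbf 1_{\{t_2<\dots<t_n<0<t_1\}}\,(t_1-t_2)^{-m}\prod_{i=2}^{n-1}(t_{i+1}-t_i)^{-m},
\]
in local coordinates centred at the base point. It remains to show that $D_0$ has a pole at $m_0$.

Pair $D_0$ with $f_1(t_1)\cdots f_n(t_n)$. Here $f_1$ and $f_2$ equal $1$ near $0$, and $f_3,\dots,f_n$ equal $1$ on an interval containing the support of $f_2$. Put $\tau=-t_2$. Dirichlet's integral in $t_3,\dots,t_n$ and an integration by parts in $t_1$ give
\[
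\frac{\Gamma(1-m)^{n-2}}{\Gamma\big(1+(n-2)(1-m)\big)}\int_0^\infty f_2(-\tau)\,\tau^{(n-2)(1-m)}\left(\frac{\tau^{1-m}}{m-1}+r_m(\tau)\right)d\tau ,
\]
where $r_m$ is smooth on $\tau\ge0$ and holomorphic in $m\ne1$. At $m_0$ we have $1-m=-1/(n-1)$. So the prefactor is finite and nonzero, and the term with $r_m$ converges. In the other term the exponent $(n-1)(1-m)$ passes through $-1$, which gives a simple pole.
\end{proof}

The obstruction is supported where variables meet the base point. It reflects the resonance $h(\alpha)=0$ at $m_0$. For $n\ge4$ we have $q^2\ne-1$, so the counterexample lies in the range of the conjecture in the introduction of \cite{FL}. The smallest such case is $A_4$ with $m=4/3$.

\end{document}
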